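\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Hi}{{\mathcal H}}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A short proof of simplicity of eigenvalues]{A short proof of simplicity of eigenvalues in Anderson-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorems of Naboko, Nichols and Stolz on almost sure simplicity of the point spectrum of Anderson-type operators with single-site potentials of finite rank. It suffices to find one finite volume and one constant value of the couplings for which the restricted operator has simple eigenvalues. Neither cyclic subspaces nor boundary values of resolvents are used. The same criterion applies to every positive single-site potential on every rectangular tile, so the additional hypotheses of the original result can be dropped.
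\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models}

In 1994 Simon \cite{Simon} determined the multiplicity of the point spectrum of the Anderson model
\[
(h_\omega u)(n)=(h_0u)(n)+\omega_n u(n),\qquad (h_0u)(n)=\sum_{|m-n|=1}u(m),
\]
in $\ell^2(\Z^d)$. Throughout, the couplings $\omega_n$, $n\in\Z^d$, are independent real random variables with a common law which is absolutely continuous and has compact support.

\begin{theorem}[\cite{Simon}]\label{thm:simon}
With probability one, $h_\omega$ has no multiple eigenvalue.
\end{theorem}

In this model each coupling multiplies an operator of rank one. When the rank is larger, a degeneracy may survive the variation of a coupling. Naboko, Nichols and Stolz \cite{NNS} proved simplicity for two models of this kind, for which we keep their names.

\subsection*{Model A: Matrix-valued potential}

Given a real symmetric positive definite $k\times k$ matrix $W$, let
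\[
(H^A_\omega u)(n)=(h_0u)(n)+\omega_nWu(n),\qquad u\in\ell^2(\Z^d;\C^k).
\]

\subsection*{Model B: Single-site potential on a tile}

Given $L_1,\dots,L_d\in\N$, partition $\Z^d$ into the tiles
\[
C_n=C_0+nL,\qquad C_0=\prod_{\nu=1}^d\{0,\dots,L_\nu-1\},\qquad nL=(n_1L_1,\dots,n_dL_d).
\]
For a function $f:C_0\to(0,\infty)$, extended by zero to $\Z^d$, let
\[
H^B_\omega=h_0+\sum_{n\in\Z^d}\omega_n f(\cdot-nL)\qquad\text{in }\ell^2(\Z^d).
\]

\subsection{Results}

Our purpose is to give a simpler proof of the following two theorems. The second is the main result of \cite{NNS}.

\begin{theorem}[\cite{NNS}]\label{thm:A}
If $W$ has $k$ distinct eigenvalues, then almost surely every eigenvalue of $H^A_\omega$ is simple.
\end{theorem}

\begin{theorem}[\cite{NNS}]\label{thm:B}
Almost surely every eigenvalue of $H^B_\omega$ is simple in each of these cases:

(i) $f$ is one-to-one on $C_0$;

(ii) $L_2=\dots=L_d=1$ and $f=\chi_{C_0}$;

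(iii) $d=2$, $L_1=L_2=2$ and $f=\chi_{C_0}$.
\end{theorem}

Both follow from one criterion, Theorem~\ref{thm:crit} in Section~\ref{sec:crit}. It asks for a finite set of sites (or tiles) such that the restriction of the operator to this set has simple eigenvalues for one constant value of the couplings. That value need not lie in the support of their law. In Sections~\ref{sec:A} and \ref{sec:B} each case is then checked in a line or two. For example, the hardest case (iii) reduces to the fact that $h_0$ has eight distinct eigenvalues on a $4\times2$ rectangle.

At coupling zero the function $f$ disappears from the criterion. A suitable choice of rectangle therefore gives more.

\begin{theorem}\label{thm:general}
For all $d$, all $L_1,\dots,L_d$ and all $f:C_0\to(0,\infty)$, almost surely every eigenvalue of $H^B_\omega$ is simple.
\end{theorem}

This was left open in \cite{NNS}, and we know of no earlier proof. The choice of rectangle uses two textbook facts from number theory, which are not needed for Theorems~\ref{thm:A} and \ref{thm:B}.

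\subsection{Context}

The proof in \cite{NNS} has two halves. One shows that the reducing subspace generated by a single tile contains all eigenfunctions. It combines a finite rank version of Simon's argument with a substitute for unique continuation. The other shows that the boundary values of a Birman--Schwinger matrix have simple eigenvalues. It relies on boundary uniqueness for functions of bounded characteristic and, in case (iii), on a fourth order resolvent expansion, Rouch\'e's theorem and a Combes--Thomas estimate. None of these steps occurs below. We do take three ideas from \cite{NNS}: discarding a null set of energies by spectral averaging, testing simplicity with a discriminant, and isolating a finite region by large couplings on a surrounding layer. The last of these served there to prove cyclicity. We apply it directly to the eigenvalue equation at a fixed real energy, where the rest of the lattice enters only through a finite matrix about which nothing needs to be known.

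The closest later results use boundary values of matrix-valued Herglotz functions. For $f=\chi_{C_0}$, Mallick \cite{Mallick} bounded the multiplicity of the singular spectrum by $2^d-d$ and proved simplicity under coprimality conditions on the numbers $L_\nu+1$. His use of the arithmetic of sums of cosines is the precedent for our Lemma~\ref{lem:primes}. Dolai and Mallick \cite{DM} derived from Poltoratski's theorem a general multiplicity bound, which needs no cyclicity hypothesis. Their Corollary on explicit bounds contains Theorem~\ref{thm:A} and cases (i) and (ii), and gives multiplicity at most two in case (iii). Mallick and Krishna \cite{MK} treated single-site projections with couplings of full support. They shift all couplings of a finite block together, and they relate multiplicities in infinite volume to those of the restriction to the block. We use both of these ideas.

In rank one, Aizenman and Warzel \cite[Appendix B]{AW} gave a streamlined version of Theorem~\ref{thm:simon}, Klein and Molchanov \cite{KM} gave a proof in the region of localization, and Jak\v si\'c and Last \cite{JL} extended the theorem to the singular spectrum. Unlike \cite{JL,Mallick,DM}, the present paper concerns eigenvalues only.

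\section{Simplicity through finite-volume restrictions}\label{sec:crit}

We write $N(\cdot)$ for null spaces and $|S|$ for the Lebesgue measure of a set $S$. A square matrix is called \emph{simple} if its characteristic polynomial has no repeated root. Equivalently, its discriminant, which is a polynomial in its entries, is non-zero (see the Appendix).

The first lemma is a well-known consequence of spectral averaging, cf.\ \cite{CH,NNS}. As only eigenvectors are involved, it has a direct proof from the difference form of the Feynman--Hellmann formula.

\begin{lemma}\label{lem:avg}
Let $H$ and $V\ge0$ be bounded selfadjoint operators in a separable Hilbert space, and let $S\subset\R$, $|S|=0$. Then, for almost every $\lambda\in\R$, the equation $(H+\lambda V)u=Eu$ has no solution with $E\in S$ and $Vu\ne0$.
\end{lemma}

\begin{proof}
Any two solutions $(\lambda,E,u)$ and $(\lambda',E',u')$ satisfy
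\begin{equation}\label{eq:FH}
(\lambda-\lambda')\langle Vu,u'\rangle=(E-E')\langle u,u'\rangle .
\end{equation}
A unit vector $w$ with $Vw\ne0$ has $\langle Vw,w\rangle>0$. Hence it has an open neighborhood $U$ in the unit sphere such that $|\langle Vu,u'\rangle|\ge c_U>0$ for all $u,u'\in U$. By separability, countably many of these neighborhoods cover all such $w$. For solutions with $u,u'\in U$, \eqref{eq:FH} gives $|\lambda-\lambda'|\le|E-E'|/c_U$. So among the solutions with $u\in U$ and $E\in S$, the coupling $\lambda$ is a Lipschitz function of $E$. This function is defined on a null set, and thus its range is a null set.
\end{proof}

Models A and B have the common form
\[
H_\omega=h_0+\sum_{n\in\Z^d}\omega_nV_n\qquad\text{in}\qquad\Hi=\bigoplus_{n\in\Z^d}\Hi_n .
\]
In Model A, $\Hi_n$ consists of the functions supported at $n$, on which $V_n$ acts as $W$. In Model B, $\Hi_n=\ell^2(C_n)$ and $V_n=f(\cdot-nL)$. In both, $\Hi_n$ has finite dimension, $V_n$ is positive definite on $\Hi_n$ and zero on $\Hi_n^\perp$, and $h_0\Hi_n\perp\Hi_m$ if $|n-m|>1$. For finite $\Lambda\subset\Z^d$ put
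\[
\Hi_\Lambda=\bigoplus_{n\in\Lambda}\Hi_n,\qquad V_\Lambda=\sum_{n\in\Lambda}V_n,
\]
and let $h_\Lambda$ be the compression of $h_0$ to $\Hi_\Lambda$. We also regard $V_\Lambda$ as an invertible matrix on $\Hi_\Lambda$.

\begin{theorem}\label{thm:crit}
Let $H_\omega$ be Model A or Model B. Suppose that the matrix $h_\Lambda+\lambda_0V_\Lambda$ on $\Hi_\Lambda$ is simple for some finite non-empty $\Lambda\subset\Z^d$ and some $\lambda_0\in\R$. Then almost surely every eigenvalue of $H_\omega$ is simple.
\end{theorem}

We prepare the proof with a statement at fixed energy. Let $\Gamma$ be the set of points of $\Z^d\setminus\Lambda$ at distance one from $\Lambda$. Split $\omega=(x,\hat\omega)$, where $x\in\R^{\Lambda\cup\Gamma}$. We fix a bounded $\hat\omega$ and write $H(x)=H_{(x,\hat\omega)}$.

\begin{lemma}\label{lem:fixed}
Under the hypothesis of Theorem~\ref{thm:crit}, all but countably many $E\in\R$ have the following property: for Lebesgue almost every $x$,
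\begin{equation}\label{eq:dim}
\dim N(H(x)+\lambda V_\Lambda-E)\le1\qquad\text{for all }\lambda\in\R .
\end{equation}
\end{lemma}

\begin{proof}
With respect to $\Hi=\Hi_\Lambda\oplus\Hi_\Gamma\oplus\Hi_{\Lambda\cup\Gamma}^\perp$ we have
\[
H(x)+\lambda V_\Lambda=
\begin{pmatrix}
A_1(x)+\lambda V_\Lambda&B_1&0\\
B_1^*&A_2(x)&B_2\\
0&B_2^*&A_3
\end{pmatrix}.
\]
Here $A_1(x)=h_\Lambda+\sum_{n\in\Lambda}x_nV_n$ and $A_2(x)=h_\Gamma+\sum_{n\in\Gamma}x_nV_n$, while $A_3$, $B_1$, $B_2$ depend on neither $x$ nor $\lambda$.

The discriminant of $h_\Lambda+\lambda V_\Lambda$ is a polynomial in $\lambda$ which does not vanish at $\lambda_0$. So only finitely many numbers are a multiple eigenvalue of $h_\Lambda+\lambda V_\Lambda$ for some real $\lambda$. Fix $E$ different from these numbers and from the countably many eigenvalues of $A_3$. Then
\[
K_\infty:=V_\Lambda^{-1}(h_\Lambda-E)
\]
is simple. Indeed, it is similar to the Hermitian matrix $V_\Lambda^{-1/2}(h_\Lambda-E)V_\Lambda^{-1/2}$, and $N(K_\infty+\lambda)=N(h_\Lambda+\lambda V_\Lambda-E)$ has dimension at most one for each real $\lambda$.

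Let $u=(u_1,u_2,u_3)$ solve $(H(x)+\lambda V_\Lambda-E)u=0$. The third row reads
\[
(A_3-E)u_3=-B_2^*u_2 .
\]
The vectors $u_2$ for which this equation is solvable form a subspace of the finite-dimensional space $\Hi_\Gamma$. Since $A_3-E$ is injective, the solution is unique and linear in $u_2$. Extend this linear map arbitrarily to a linear map $T$ on $\Hi_\Gamma$. Then $u_3=Tu_2$, and $T$ does not depend on $x$ or $\lambda$. The second row becomes
\[
M(x)u_2=-B_1^*u_1,\qquad M(x):=A_2(x)-E+B_2T .
\]
If the matrix $M(x)$ is invertible, then $u_1$ determines $u$, and the first row becomes
\[
K(x)u_1=-\lambda u_1,\qquad K(x):=V_\Lambda^{-1}\bigl(A_1(x)-E-B_1M(x)^{-1}B_1^*\bigr).
\]
Hence \eqref{eq:dim} holds whenever $\det M(x)\ne0$ and $\disc K(x)\ne0$.

Both $\det M$ and $\disc K$ are rational functions of $x$, so it is enough to find one $x$ at which they are non-zero. Let $x$ equal $0$ on $\Lambda$ and $t$ on $\Gamma$. For large $t$ the matrix $M(x)=M(0)+tV_\Gamma$ is invertible, and its inverse tends to zero as $t\to\infty$. Therefore $\disc K(x)\to\disc K_\infty\ne0$.
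\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Call a pair $(\omega,E)$, with $\omega$ bounded, \emph{bad} if $N(H_\omega-E)$ contains linearly independent vectors $u,v$ with $V_\Lambda u\ne0$. The sets
\begin{equation}\label{eq:sets}
\begin{aligned}
Y&=\{\omega:\ (\omega,E)\text{ is bad for some }E\in\R\},\\
Z&=\{(\omega,E):\ (\omega+\lambda\chi_\Lambda,E)\text{ is bad for some }\lambda\in\R\}
\end{aligned}
\end{equation}
are Borel sets by Lemma~\ref{lem:borel}. Note that $H_{\omega+\lambda\chi_\Lambda}=H_\omega+\lambda V_\Lambda$.

Fix a bounded $\hat\omega$, and let $\hat Y\subset\R^{\Lambda\cup\Gamma}$ and $\hat Z\subset\R^{\Lambda\cup\Gamma}\times\R$ be the corresponding sections. By Lemma~\ref{lem:fixed}, $\{x:(x,E)\in\hat Z\}$ is a null set for almost every $E$. By Fubini's theorem,
\[
S_x:=\{E:(x,E)\in\hat Z\}
\]
is a null set for almost every $x$. If $x+\lambda\chi_\Lambda\in\hat Y$, then $(H(x)+\lambda V_\Lambda)u=Eu$ has a solution with $E\in S_x$ and $V_\Lambda u\ne0$. When $|S_x|=0$, Lemma~\ref{lem:avg} shows that this happens only for a null set of $\lambda$. Consequently
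\[
|\hat Y|=\int_0^1|\hat Y-\lambda\chi_\Lambda|\,d\lambda
=\int_{\R^{\Lambda\cup\Gamma}}\bigl|\{\lambda\in[0,1]:\ x+\lambda\chi_\Lambda\in\hat Y\}\bigr|\,dx=0 .
\]
The random vector $x$ has an absolutely continuous law and is independent of $\hat\omega$, which is almost surely bounded. Thus $Y$ has probability zero.

The hypothesis is invariant under translations of $\Lambda$. So, almost surely, every eigenvector $u$ belonging to a multiple eigenvalue of $H_\omega$ satisfies $V_{\Lambda+n}u=0$ for all $n\in\Z^d$. The translates cover $\Z^d$, so this forces $u=0$. Hence there is no multiple eigenvalue.
\end{proof}

\section{Model A}\label{sec:A}

Take $\Lambda=\{0\}$ and $\lambda_0=1$. Then $h_\Lambda+\lambda_0V_\Lambda=W$, and Theorem~\ref{thm:crit} gives Theorem~\ref{thm:A}. The case $k=1$, $W=1$ is Theorem~\ref{thm:simon}.

\section{Model B}\label{sec:B}

Recall that the restriction of $h_0$ to a path with $m$ vertices has the $m$ distinct eigenvalues $2\cos(\pi j/(m+1))$, $1\le j\le m$. By separation of variables, its eigenvalues on a rectangular box, counted with multiplicity, are the sums of one such number for each side.

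\begin{proof}[Proof of Theorem~\ref{thm:B}]
We check the hypothesis of Theorem~\ref{thm:crit}.

(i) Take $\Lambda=\{0\}$ and $\lambda_0$ large. As $\lambda_0\to\infty$, the matrix $\lambda_0^{-1}(h_\Lambda+\lambda_0V_\Lambda)$ tends to the simple diagonal matrix $f$, so it is eventually simple.

(ii) Take $\Lambda=\{0\}$ and $\lambda_0=0$. The tile $C_0$ is a path.

(iii) Take $\Lambda=\{(0,0),(1,0)\}$ and $\lambda_0=0$. The two tiles form a $4\times2$ rectangle. The eigenvalues of $h_\Lambda$ are $\pm\frac{\sqrt5}{2}\pm\frac12\pm1$, and the eight choices of signs give eight different numbers.
\end{proof}

For arbitrary tiles we use larger rectangles.

\begin{lemma}\label{lem:primes}
Let $p_1,\dots,p_d$ be distinct primes greater than $5$. Then the restriction of $h_0$ to a box of $(p_1-1)\times\dots\times(p_d-1)$ sites is simple.
\end{lemma}

\begin{proof}
Otherwise $\sum_\nu\alpha_\nu=\sum_\nu\beta_\nu$, where $\alpha_\nu$ and $\beta_\nu$ are of the form $2\cos(\pi j/p_\nu)$ with $0<j<p_\nu$ and, after relabeling, $c:=\alpha_1-\beta_1\ne0$. One of $j$ and $p_\nu-j$ is even, so
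\[
2\cos(\pi j/p_\nu)=\pm(\zeta_\nu^a+\zeta_\nu^{p_\nu-a}),\qquad\zeta_\nu=e^{2\pi i/p_\nu},
\]
for an integer $a$ with $0<a<p_\nu$. Put $p=p_1$ and $m=p_2\cdots p_d$. Then $c=\sum_{\nu\ge2}(\beta_\nu-\alpha_\nu)$ lies in the field $F=\Q(e^{2\pi i/m})$, and $\zeta_1$ is a root of a polynomial
\[
q(z)=\pm(z^a+z^{p-a})\pm(z^b+z^{p-b})-c\ \in F[z],\qquad0<a,b<p .
\]
Since $F(\zeta_1)=\Q(e^{2\pi i/(pm)})$, the degree of $\zeta_1$ over $F$ is $\varphi(pm)/\varphi(m)=p-1$. Its minimal polynomial over $F$ is therefore $1+z+\dots+z^{p-1}$. As $\deg q\le p-1$ and $q(0)=-c\ne0$, we get $q(z)=-c(1+z+\dots+z^{p-1})$. This is impossible, because $q$ has at most five non-zero coefficients and $p>5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose distinct primes $p_\nu>5$ with $p_\nu\equiv1\pmod{L_\nu}$. The box $\prod_\nu\{0,\dots,p_\nu-2\}$ is then a union of tiles $C_n$, $n\in\Lambda$. By Lemma~\ref{lem:primes}, Theorem~\ref{thm:crit} applies with $\lambda_0=0$.
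\end{proof}

\appendix

\section{Background}

If a square matrix $K$ has eigenvalues $\mu_1,\dots,\mu_r$, repeated according to algebraic multiplicity, then $\disc K=\prod_{j<l}(\mu_j-\mu_l)^2$, with $\disc K=1$ for $r=1$. Being symmetric in the $\mu_j$, this is a polynomial in the coefficients of the characteristic polynomial, and so in the entries of $K$. We have also used that a non-zero polynomial in finitely many real variables vanishes only on a null set. Hence a non-zero rational function is defined and non-zero almost everywhere.

The two facts used for Theorem~\ref{thm:general} are these; see \cite[Chapter 2]{Washington}. For every $m\in\N$, the field $\Q(e^{2\pi i/m})$ has degree $\varphi(m)$ over $\Q$, where $\varphi$ is Euler's function, and there are infinitely many primes $p\equiv1\pmod m$.

It remains to justify the use of Fubini's theorem.

\begin{lemma}\label{lem:borel}
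The sets $Y\subset\R^{\Z^d}$ and $Z\subset\R^{\Z^d}\times\R$ in \eqref{eq:sets} are $\sigma$-compact in the product topology, and hence Borel.
\end{lemma}

\begin{proof}
Give $\Hi$ and the space of bounded sequences $\omega$ the topology of pointwise convergence. Both spaces are then metrizable, and they are $\sigma$-compact because their closed norm balls are compact. Each component of the equations $H_\omega u=Eu$ and $H_\omega v=Ev$ is a polynomial equation in finitely many coordinates, so these equations define a closed set of quadruples $(\omega,E,u,v)$. Linear independence of $u,v$ and $V_\Lambda u\ne0$ are open conditions. Open subsets of a metric space are countable unions of closed sets, so the quadruples satisfying all these conditions form a $\sigma$-compact set $X$. Finally, $Y$ is a continuous image of $X$, and $Z$ is a continuous image of $X\times\R$.
\end{proof}

\end{document}
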